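\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\otilde}{\tilde{O}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\mc}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\ml}{\mathbf{L}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mr}{\mathbf{R}}
\newcommand{\ms}{\mathbf{S}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vl}{\vec{l}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
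\newcommand{\vones}{\vec{1}}
\newcommand{\vzero}{\vec{0}}
\newcommand{\lo}{\lambda_{-}}
\newcommand{\hi}{\lambda_{+}}

\title{Perron Vectors and M-Matrices in Nearly Linear Time:\\
\large A Short Proof by Two Steps of Inverse Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmadinejad, Jambulapati, Saberi, and Sidford showed that Perron vectors of non-negative matrices can be approximated, and linear systems in asymmetric M-matrices solved, in nearly linear time. In this paper we give a short proof of these results from the same black box, a solver for row-column diagonally dominant (RCDD) systems.

Our algorithm is a single loop with no parameters: apply $(t\mI-\ma)^{-1}$ twice to the all-ones vector, and move $t$ halfway to the Collatz-Wielandt upper bound of the result. It converges quickly because each entry of $(t\mI-\ma)^{-1}\vones$ is a log-convex function of $t$. This one observation replaces the preconditioned iteration, the M-matrix decision procedure, the binary search, and the guessing of condition numbers in the original proof.
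\end{abstract}

\section{Introduction}

By the \emph{Perron-Frobenius theorem}, the spectral radius $\rho(\ma)$ of an irreducible non-negative matrix $\ma$ is an eigenvalue with positive left and right eigenvectors $\vv_l$ and $\vv_r$, the \emph{Perron vectors}. Ahmadinejad, Jambulapati, Saberi, and Sidford \cite{AJSS} proved that these can be approximated in nearly linear time, with no assumption on the spectral gap. In this paper we give a simpler proof of their theorem.

Below, $m$ is $n$ plus the number of nonzero entries of $\ma$, and $\kappa(\vv)=\max_i v_i/\min_i v_i$. The notation $\otilde$ hides polylogarithmic factors, which we specify in Section~\ref{sub:results}.

\begin{theorem}[Perron Vectors in Nearly Linear Time]\label{thm:perron}
Let $\ma\in\R^{n\times n}_{\ge0}$ be irreducible, let $\delta>0$, and let $K=\kappa(\vv_l)+\kappa(\vv_r)$. From $\ma$ and $\delta$ alone we can compute, in $\otilde(m)$ time with high probability, a number $s>0$ and positive vectors $\vl,\vr$ such that $(1-\delta)\rho(\ma)<s\le\rho(\ma)$,
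\[
\norm{(s\mI-\ma)\vr}_\infty\le\frac{\delta}{K^2}\norm{\vr}_\infty,
\quad\text{and}\quad
\norm{(s\mI-\ma^\top)\vl\,}_\infty\le\frac{\delta}{K^2}\norm{\vl\,}_\infty .
\]
\end{theorem}

The same algorithm, with a different stopping rule, gives their solver for invertible \emph{M-matrices}, that is, matrices $s\mI-\ma$ with $\ma$ non-negative and $s>\rho(\ma)$. Here $\ma$ may be reducible.

\begin{theorem}[M-Matrices in Nearly Linear Time]\label{thm:msolve}
Let $\ma\in\R^{n\times n}_{\ge0}$, $s>\rho(\ma)$, $\mm=s\mI-\ma$, and $K\ge s\max\{\norm{\mm^{-1}}_1,\norm{\mm^{-1}}_\infty\}$. For every $\epsilon\in(0,1)$ there is a randomized operator $P$ such that $\norm{\vb-\mm P(\vb)}_2\le\epsilon\norm{\vb}_2$ for all $\vb$. With high probability it takes $\otilde(m)$ time to construct $P$ and to apply it to a vector.
\end{theorem}

\subsection{M-Matrices, Scalings, and Perron Vectors}

Write $\mm_t=t\mI-\ma$. If positive vectors $\vl,\vr$ satisfy $\ma\vr<t\vr$ and $\ma^\top\vl<t\vl$, then scaling the rows of $\mm_t$ by $\vl$ and its columns by $\vr$ makes it row-column diagonally dominant (RCDD). Systems in $\mm_t$ can then be solved in nearly linear time. For large $t$ the all-ones vectors are such a scaling, and for $t$ near $\rho(\ma)$ solving systems in $\mm_t$ yields approximate Perron vectors. The task is therefore to lower $t$ quickly towards the unknown number $\rho(\ma)$ while always holding a scaling.

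\subsection{Previous Work}

The strategy of using one diagonally dominant scaling to compute a better one appears in the work of Daitch and Spielman \cite{DS08} on symmetric M-matrices with a given factorization, and of Cohen et al.\ \cite{CKP16} on directed Laplacians. A further reduction for directed Laplacians is attributed in \cite[Section 2.5]{KMP22} to the thesis of Peebles \cite{Pee19}, which we have not consulted. Fast RCDD solvers are due to \cite{CKP16,CKP17,CKK18}.

The only proof of Theorem~\ref{thm:perron} that we know of is the one in \cite{AJSS}. (The recent algorithm of Liu, Sidford, and Tu \cite{LST26}, which scales a symmetric M-matrix to have unit row sums, takes its starting point from \cite{AJSS}.) That proof uses four nested loops:
\begin{enumerate}
\item Preconditioned Richardson iteration solves systems at one shift using a solver for a larger shift. It is analyzed in a norm defined by an unknown scaling.
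\item A second loop repeatedly halves the distance from the shift to a target. With checks for three kinds of failure, it decides approximately whether the target exceeds $\rho(\ma)$.
\item A binary search over targets locates $\rho(\ma)$.
\item The checks need a bound on $K$, so an outer loop doubles a guess for $K$ and tests the result.
\end{enumerate}
From \cite{AJSS} we keep the family $\mm_t$, the idea of obtaining scalings from positive right-hand sides, and the elementary passage from a scaling to a solver (Lemma~\ref{lem:solve}, which we reprove).

Our iteration is a damped and restarted form of the method of Noda \cite{Noda}, which is inverse iteration with the Collatz-Wielandt upper bound as the shift. Elsner \cite{Elsner} proved that Noda's method is asymptotically quadratic. Jia, Lin, and Liu \cite{JLL} studied inexact versions, preserving positivity by an entrywise condition on the residual, as we do. We are not aware of a polylogarithmic bound on the total number of steps in that literature. The use of sums of log-convex functions in Perron-Frobenius theory goes back to Kingman \cite{Kingman}. Our contribution is the progress bound of Lemma~\ref{lem:progress} and the proof built on it.

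\subsection{Overview of Approach}

Suppose that we can solve systems in $\mm_t$ exactly, and let $g=t-\rho(\ma)$. Compute $\vx=\mm_t^{-1}\vones$ and $\vy=\mm_t^{-1}\vx$. Since $\ma\vy=t\vy-\vx$, the vector $\vy$ is already a right scaling for every shift above $t-\min_i x_i/y_i$. So we need an upper bound on $y_i/x_i$.

As a function of $t$, the derivative of $\vx$ is $-\vy$. Hence $y_i/x_i$ is the absolute value of the slope of $\ln x_i$. The function $\ln x_i$ is convex, and comparing $\vones$ with the Perron vector shows that it drops by at most $\ln(2K)$ between $t-g/2$ and $t$. Its slope at $t$ is therefore at most $2\ln(2K)/g$ in absolute value. Thus two solves on each side close an $\Omega(1/\log K)$ fraction of the gap. We read the step length from the computed vectors, so we never pass $\rho(\ma)$ and never need to guess $K$.

Inexact solves change only constants. An approximate solution is an exact solution for a nearby right-hand side, and the argument tolerates a factor of two in every entry of that side.

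\subsection{Overview of Results}\label{sub:results}

Besides Theorems~\ref{thm:perron} and~\ref{thm:msolve}, we recover the scaling theorem of \cite{AJSS}, including the case $\epsilon=0$.

\begin{theorem}[M-Matrix Scaling in Nearly Linear Time]\label{thm:mscale}
For $\ma,s,K$ as in Theorem~\ref{thm:msolve} we can compute, in $\otilde(m)$ time with high probability, positive diagonal matrices $\ml,\mr$ such that $\ml((1+\epsilon)s\mI-\ma)\mr$ is RCDD for all $\epsilon\ge0$.
\end{theorem}

In all three theorems the output is always correct and only the running time is random. As in \cite{AJSS}, we count arithmetic operations and account for the error of the RCDD solver. The hidden factor is $\log^{O(1)}(nK)$ in Theorem~\ref{thm:mscale} and $\log^{O(1)}(nK/\epsilon)$ in Theorem~\ref{thm:msolve}. In Theorem~\ref{thm:perron} it is $\log^{O(1)}(nKU/\delta)$, where we may assume $\delta<1$ and the nonzero entries of $\ma$ lie in $[1/U,U]$.

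The explicit bound in \cite{AJSS} involves the norm of $\ma$ but not its smallest entry. There, however, the $K$ in the residual is the last value of a doubled guess, which is shown to be $O(\kappa(\vv_l)+\kappa(\vv_r))$ and is not bounded from below. For that guarantee, or when $K$ is known up to a constant factor, our running time does not involve the smallest entry either (Section~\ref{sub:perron}). The smallest entry is used only to certify the residual bound for the true, unknown $K$, and a $2\times2$ example explains why it enters (Section~\ref{sub:stop}).

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:scaling} presents the iteration and proves Theorems~\ref{thm:msolve} and~\ref{thm:mscale}. Section~\ref{sec:perron} proves Theorem~\ref{thm:perron}. Appendix~\ref{app:solver} converts the published solver guarantee to the form we quote.

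\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\ge2$, the matrix $\ma\in\R^{n\times n}_{\ge0}$ is nonzero, $\rho=\rho(\ma)$, and $\mm_t=t\mI-\ma$. (The cases $n=1$ and $\ma=\mathbf{0}$ are trivial.) Inequalities between vectors are entrywise. We write $\ml=\diag(\vl\,)$ and $\mr=\diag(\vr)$. Matrix norms are induced norms, and $\kappa(\mb)=\norm{\mb}_2\norm{\mb^{-1}}_2$. We use the standard inequality $\norm{\mb}_2^2\le\norm{\mb}_1\norm{\mb}_\infty$.

\subsection{M-Matrices}

For $t>\rho$ we have the Neumann series
\begin{equation}\label{eq:neumann}
\mm_t^{-1}=\sum_{k\ge0}t^{-k-1}\ma^k .
\end{equation}
So multiplication by $\mm_t^{-1}$ preserves entrywise inequalities, and $\mm_t^{-1}\vb\ge\vb/t$ for $\vb\ge\vzero$. We measure conditioning by
\[
\Gamma(t)=t\max\{\norm{\mm_t^{-1}}_1,\norm{\mm_t^{-1}}_\infty\}.
\]
By \eqref{eq:neumann}, $\Gamma$ is non-increasing. Keeping the first two terms of the series gives, for $p\in\{1,\infty\}$,
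\begin{equation}\label{eq:gamma}
\norm{\mm_t}_p\le t+\norm{\ma}_p\le t\,\Gamma(t),
\qquad\text{and hence}\qquad \kappa(\mm_t)\le\Gamma(t)^2 .
\end{equation}

\subsection{Perron-Frobenius Theorem}

We use two textbook facts \cite[Chapter 8]{HJ}. If $\ma$ is irreducible, meaning that the directed graph of its nonzero entries is strongly connected, then $\rho>0$ and there are positive vectors, unique up to scale, with $\ma\vv_r=\rho\vv_r$ and $\ma^\top\vv_l=\rho\vv_l$. For every non-negative $\ma$ and positive $\vz$ we have the \emph{Collatz-Wielandt bounds}
\begin{equation}\label{eq:cw}
\min_i\frac{(\ma\vz)_i}{z_i}\le\rho\le\max_i\frac{(\ma\vz)_i}{z_i}.
\end{equation}

\subsection{Row Column Diagonally Dominant Matrices}

A matrix $\ms$ is \emph{RCDD} if $\ms_{ii}\ge\sum_{j\ne i}|\ms_{ij}|$ and $\ms_{ii}\ge\sum_{j\ne i}|\ms_{ji}|$ for all $i$. In particular, a matrix with non-positive off-diagonal entries and positive row and column sums is RCDD. A solver for these matrices is our only algorithmic black box.

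\begin{theorem}[RCDD Solver \cite{CKP16,CKK18}]\label{thm:rcdd}
Let $\ms\in\R^{n\times n}$ have $O(m)$ nonzero entries, non-positive off-diagonal entries, and positive row and column sums. Given $\ms$, $\vb$, and an accuracy $\eta\in(0,1)$, a randomized algorithm returns $\vz$ with $\norm{\vb-\ms\vz}_2\le\eta\norm{\vb}_2$. For every $q\in(0,1)$, with probability at least $1-q$ it takes time $m\log^{O(1)}(n\kappa(\ms)/(\eta q))$.
\end{theorem}

For an algorithm making at most $N$ calls we take $q=1/(Nn^c)$ and apply a union bound. This is the only use of probability below. The earlier solver \cite{CKP16,CKP17} used in \cite{AJSS}, repeated until its residual is small, would serve equally well and would give the $m^{1+o(1)}$ form of the running times stated there.

\section{M-Matrix Scaling}\label{sec:scaling}

In this section we present the iteration and bound the progress and the cost of one round. The iteration treats $\ma$ and $\ma^\top$ symmetrically, so here and in Section~\ref{sec:perron} we prove each estimate for $\ma$ only.

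\subsection{From M-Matrices to RCDD Matrices}

\begin{definition}[Scaling]
A pair of positive vectors $(\vl,\vr)$ is a \emph{scaling at $t$} if $\ma\vr<t\vr$ and $\ma^\top\vl<t\vl$.
\end{definition}

By \eqref{eq:cw}, a scaling at $t$ can exist only if $t>\rho$.

\begin{lemma}[Solving from a Scaling]\label{lem:solve}
If $(\vl,\vr)$ is a scaling at $t$, then $\ms=\ml\mm_t\mr$ is RCDD. Given $\vb$, one call to the solver on $\ms$ yields a vector $\vz$ such that
\begin{enumerate}
\item[(i)] $\norm{\vb-\mm_t\vz}_2\le\eta\norm{\vb}_2$, using accuracy $\eta/\kappa(\vl\,)$; or
\item[(ii)] $\vb\le\mm_t\vz\le2\vb$, when $\vb>\vzero$, using accuracy $1/(3\sqrt n\,\kappa(\vb)\kappa(\vl\,))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The off-diagonal entries of $\ms$ are non-positive, and $\ms\vones=\ml\mm_t\vr$ and $\ms^\top\vones=\mr\mm_t^\top\vl$ are positive. For (i), solve $\ms\vw=\ml\vb$ to the stated accuracy and set $\vz=\mr\vw$. The bound follows from $\vb-\mm_t\vz=\ml^{-1}(\ml\vb-\ms\vw)$. For (ii), apply (i) to $\frac32\vb$ with $\eta=1/(3\sqrt n\,\kappa(\vb))$. Every entry of the residual is then at most $\frac12\min_i b_i$ in absolute value.
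\end{proof}

\subsection{The Iteration}

\begin{algorithm}[h]
\caption{\textsc{Two-Step-Iteration}$(\ma)$}\label{alg:main}
\begin{algorithmic}[1]
\State $\vl\gets\vones$, \quad $\vr\gets\vones$, \quad $t\gets2\max\{\norm{\ma}_1,\norm{\ma}_\infty\}$
\Loop \Comment{one \emph{round}; all solves use Lemma~\ref{lem:solve}(ii) and the pair $(\vl,\vr)$}
\State Find $\vx$ with $\vones\le\mm_t\vx\le2\cdot\vones$, and then $\vy$ with $\vx\le\mm_t\vy\le2\vx$
\State Find $\vx\,'$ and $\vy\,'$ in the same way for $\mm_t^\top$
\State $\vl\gets\vy\,'$, \quad $\vr\gets\vy$
\State $\lo,\hi\gets$ the smallest and largest of the $2n$ ratios $(\ma\vr)_i/r_i$ and $(\ma^\top\vl\,)_i/l_i$
\State $t\gets(t+\hi)/2$
\EndLoop
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} maintains the invariant that $(\vl,\vr)$ is a scaling at $t$. This is clear at the start. If it holds at the beginning of a round, then $t>\rho$, so $\vx$ and $\vy$ are positive by \eqref{eq:neumann}. Since $\mm_t\vy>\vzero$, we have $\hi<t$. The new shift $t'=(t+\hi)/2$ thus satisfies $\hi<t'<t$, and the new pair is a scaling at $t'$.

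The next lemma is the main step of the paper.

\begin{lemma}[Progress of a Round]\label{lem:progress}
Consider a round with shift $t$. Suppose that $\tau\in(\rho,t)$ and $C\ge1$ satisfy $\mm_\tau^{-1}\vones\le C\,\mm_t^{-1}\vones$, and likewise for the transposes. Then the next shift satisfies
\[
t'\le t-\frac{t-\tau}{4\ln(2C)} .
\]
\end{lemma}

\begin{proof}
Let $\vb=\mm_t\vx$, so that $\vones\le\vb\le2\cdot\vones$. Fix $i$, and for $\theta>\rho$ define
\[
f(\theta)=(\mm_\theta^{-1}\vb)_i=\sum_{k\ge0}c_k\theta^{-k-1},\qquad c_k=(\ma^k\vb)_i\ge0 .
\]
The function $\ln f$ is convex, since by Cauchy-Schwarz
\[
f'(\theta)^2\le f(\theta)\sum_{k\ge0}(k+1)^2c_k\theta^{-k-3}\le f(\theta)f''(\theta).
\]
We have $f(t)=x_i$ and $-f'(t)=(\mm_t^{-2}\vb)_i=(\mm_t^{-1}\vx)_i\ge y_i/2$. The hypothesis and the bounds on $\vb$ give $f(\tau)\le2Cf(t)$. As $\ln f$ lies above its tangent at $t$,
\[
\ln(2C)\ \ge\ \ln f(\tau)-\ln f(t)\ \ge\ (t-\tau)\,\frac{-f'(t)}{f(t)}\ \ge\ (t-\tau)\,\frac{y_i}{2x_i}.
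\]
Finally, $\mm_t\vy\ge\vx$ gives
\[
\frac{(\ma\vy)_i}{y_i}\le t-\frac{x_i}{y_i}\le t-\frac{t-\tau}{2\ln(2C)} .
\]
The same bound holds for $\ma^\top$ and $\vy\,'$, hence for $\hi$, and $t'=(t+\hi)/2$.
\end{proof}

\begin{lemma}[Cost of a Round]\label{lem:cost}
Consider a round with shift $t$, and let $\Gamma=\Gamma(t)$. Before and after the round we have $\kappa(\vl\,),\kappa(\vr)\le4\Gamma^2$. The round consists of $O(m)$ operations and four solver calls, each with condition number and inverse accuracy at most $(n\Gamma)^{O(1)}$.
\end{lemma}

\begin{proof}
If $\vzero<\vb\le\mm_t\vz\le2\vb$, then $\vz\ge\vb/t$ and $\norm{\vz}_\infty\le2\Gamma\norm{\vb}_\infty/t$, so $\kappa(\vz)\le2\Gamma\kappa(\vb)$. Hence $\kappa(\vx)\le2\Gamma$ and $\kappa(\vy)\le4\Gamma^2$. The incoming pair obeys the same bound, because it is $(\vones,\vones)$ or was computed at a larger shift. By \eqref{eq:gamma}, $\kappa(\ms)\le16\Gamma^6$, and the inverse accuracy in Lemma~\ref{lem:solve}(ii) is at most $24\sqrt n\,\Gamma^3$.
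\end{proof}

\subsection{Solving Linear Systems in M-Matrices}

\begin{proof}[Proof of Theorems~\ref{thm:msolve} and~\ref{thm:mscale}]
Dividing by $s$, we may assume that $s=1$, so that $\Gamma(1)\le K$. Run Algorithm~\ref{alg:main} while $t>1$. By \eqref{eq:gamma} the initial shift is at most $2K$.

Let $\tau=1-\frac1{2K}$ and $\vw=\mm^{-1}\vones$. Since $\vzero<\vw\le K\vones$, we have $\mm_\tau\vw=\vones-\frac{1}{2K}\vw\ge\frac12\vones$. Thus $\tau>\rho$ by \eqref{eq:cw}, and for $1<t\le2K$,
\[
\mm_\tau^{-1}\vones\le2\vw\le2K\vones\le4K^2\,\mm_t^{-1}\vones .
\]
By Lemma~\ref{lem:progress}, each round multiplies $t-\tau$ by at most $1-1/(4\ln(8K^2))$. So $t\le1$ after $O(\log^2(2K))$ rounds. Each of these rounds has $\Gamma(t)\le K$, and Lemma~\ref{lem:cost} gives total time $m\log^{O(1)}(nK)$. The final pair is a scaling at $1+\epsilon$ for every $\epsilon\ge0$, which proves Theorem~\ref{thm:mscale}.

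For Theorem~\ref{thm:msolve}, let $P$ be the procedure of Lemma~\ref{lem:solve}(i) with $t=1$ and $\eta=\epsilon$. It takes time $m\log^{O(1)}(nK/\epsilon)$, since $\kappa(\vl\,),\kappa(\vr)\le4K^2$ and $\kappa(\mm)\le K^2$.
\end{proof}

\section{Finding the Top Eigenvalue and Eigenvectors}\label{sec:perron}

In this section $\ma$ is irreducible and $K=\kappa(\vv_l)+\kappa(\vv_r)\ge2$. At the end of a round let $\Delta=\hi-\lo$. By \eqref{eq:cw} and the definition of $\lo$ and $\hi$,
\begin{equation}\label{eq:bracket}
0<\lo\le\rho\le\hi,\qquad
\vzero\le(\ma-\lo\mI)\vr\le\Delta\,\vr,\qquad
\vzero\le(\ma^\top-\lo\mI)\vl\le\Delta\,\vl .
\end{equation}
So it suffices to run Algorithm~\ref{alg:main} until $\Delta$ is small.

\subsection{Perron Problem}\label{sub:perron}

\begin{theorem}[Convergence]\label{thm:converge}
For every $\epsilon\in(0,1)$, Algorithm~\ref{alg:main} reaches $\Delta<\epsilon\rho$ within $O(\log K\log(K/\epsilon))$ rounds and, with high probability, within time $m\log^{O(1)}(nK/\epsilon)$. Moreover, $\kappa(\vl\,),\kappa(\vr)\le4K^2$ after every round.
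\end{theorem}

\begin{proof}
Scale $\vv=\vv_r$ to have largest entry $1$, so that $\vv\le\vones\le K\vv$. For any $t>\rho$, writing $g=t-\rho$ and applying $\mm_t^{-1}$ gives
\begin{equation}\label{eq:sandwich}
\vv/g\le\mm_t^{-1}\vones\le K\vv/g .
\end{equation}

We first show that the gap $g$ shrinks. Since $\ma\vones\le K\rho\vv\le K\rho\vones$, the initial shift lies in $[2\rho,2K\rho]$. By \eqref{eq:sandwich} at $t$ and at $\tau=t-g/2$, Lemma~\ref{lem:progress} applies with $C=2K$. Together with $\hi\ge\rho$, it shows that the next gap $g'$ satisfies
\begin{equation}\label{eq:rate}
\frac g2\le g'\le\Big(1-\frac1{8\ln(4K)}\Big)g .
\end{equation}

Next we bound $\Delta$ by the gap. By \eqref{eq:sandwich}, $\vv/g\le\vx\le2K\vv/g$, and therefore $\vv/g^2\le\vy\le4K\vv/g^2$. This gives $\kappa(\vy)\le4K^2$, and also
\[
\vzero<\mm_t\vy\le2\vx\le4K\vv/g\le4Kg\,\vy .
\]
So all the ratios lie in $[t-4Kg,\,t)$, and $\Delta<4Kg$.

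Consequently $\Delta<\epsilon\rho$ in the first round with $g\le\epsilon\rho/(4K)$. By \eqref{eq:rate} this is among the first $O(\log K\log(K/\epsilon))$ rounds, and $g\ge\epsilon\rho/(8K)$ up to and including it. In all these rounds \eqref{eq:sandwich} gives $\Gamma(t)\le Kt/g=K(1+\rho/g)\le9K^2/\epsilon$, so the running time follows from Lemma~\ref{lem:cost}.
\end{proof}

Assume without loss of generality that $\delta<1$. By \eqref{eq:bracket}, the output $s=\lo$, $\vl$, $\vr$ meets all the requirements of Theorem~\ref{thm:perron} as soon as
\begin{equation}\label{eq:goal}
\Delta<\delta\lo\qquad\text{and}\qquad\Delta K^2\le\delta .
\end{equation}
The first condition holds whenever $\Delta<\delta\rho/2$, since then $\lo>\rho/2$. So Theorem~\ref{thm:converge}, with $\epsilon=\delta/(2K^2(1+\rho))$, shows that \eqref{eq:goal} is reached in time $m\log^{O(1)}(nK(1+\rho)/\delta)$. The same is true with any given number $K'=O(K)$ in place of $K$ in \eqref{eq:goal} and in the residual bounds. All that remains is to recognize \eqref{eq:goal} when no estimate of $K$ is given.

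\subsection{Stopping Without Knowing \texorpdfstring{$K$}{K}}\label{sub:stop}

We estimate $K$ from the current vectors. Let $\hat K=2(\kappa(\vl\,)+\kappa(\vr))$, and let $a$ be the smallest nonzero entry of $\ma$. The following is the usual path argument for Poincar\'e inequalities; see, for example, \cite{DS91}.

\begin{lemma}[Certifying $K$]\label{lem:certify}
If $\Delta\hat K^2\le a/n^2$ at the end of a round, then $K\le\hat K$.
\end{lemma}

\begin{proof}
Let $h_i=(\vv_r)_i/r_i$, with $\vv_r$ scaled so that $\max_i h_i=1$, and let $w_{ij}=l_i\ma_{ij}r_j$. The $i$th row sum and the $i$th column sum of $(w_{ij})$ are at most $\hi l_ir_i$, and $\sum_j w_{ij}h_j=\rho\,l_ir_ih_i$. Expanding the square,
\[
\sum_{i,j}w_{ij}(h_i-h_j)^2\le2(\hi-\rho)\sum_i l_ir_ih_i^2\le2n\Delta\norm{\vl\,}_\infty\norm{\vr}_\infty .
\]
Each nonzero $w_{ij}$ is at least $a\,(\min_k l_k)(\min_k r_k)$, and $\kappa(\vl\,)\kappa(\vr)\le\hat K^2/16$. Hence
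\[
\sum_{i,j:\ \ma_{ij}>0}(h_i-h_j)^2\le\frac{n\Delta\hat K^2}{8a}\le\frac1{8n}.
\]
Cauchy-Schwarz along a simple path from a maximizer of $h$ to a minimizer gives $(1-\min_i h_i)^2\le1/8$. So every $h_i$ lies in $[\frac12,1]$, and $\kappa(\vv_r)\le2\kappa(\vr)$. By symmetry, $\kappa(\vv_l)\le2\kappa(\vl\,)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perron}]
Run Algorithm~\ref{alg:main} until a round ends with
\[
\Delta<\delta\lo\qquad\text{and}\qquad\Delta\hat K^2\le\min\{\delta,\,a/n^2\},
\]
and return $s=\lo$, $\vl$, and $\vr$. By Lemma~\ref{lem:certify}, \eqref{eq:goal} then holds, so the output is correct. By Theorem~\ref{thm:converge} we always have $\hat K\le16K^2$. The test is therefore passed once $\Delta<\epsilon\rho$, where
\[
\epsilon=\frac{\min\{\delta,\,a/n^2\}}{256K^4(1+\rho)} .
\]
Since $a\ge1/U$ and $\rho\le nU$, Theorem~\ref{thm:converge} bounds the running time by $m\log^{O(1)}(nKU/\delta)$ with high probability.
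\end{proof}

\paragraph{A note on the smallest entry.}
Let $a=4^{-k}$ with $k$ large, and for $c\in\{0,1,3\}$ consider
\[
\ma_c=\begin{pmatrix}1+c\sqrt a&a\\ a&1+2c\sqrt a\end{pmatrix}.
\]
For $\ma_0$ we have $K=2$, while for $\ma_1$ and $\ma_3$ we have $K=\Theta(a^{-1/2})$. As these matrices are symmetric, a valid $s$ for $\ma_1$ or $\ma_3$ lies within $O(a)$ of an eigenvalue, and hence of a diagonal entry. So no $s$ is valid for both. Yet all three matrices agree in their first $k-3$ binary places. An algorithm that is not told $K$ and reads the entries digit by digit must therefore read $\Omega(\log(1/a))$ digits before it stops on $\ma_0$.

\begin{thebibliography}{99}

\bibitem{AJSS}
A.~Ahmadinejad, A.~Jambulapati, A.~Saberi, and A.~Sidford.
Perron-Frobenius theory in nearly linear time: Positive eigenvectors, M-matrices, graph kernels, and other applications.
In \emph{SODA}, 2019. arXiv:1810.02348.

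\bibitem{CKK18}
M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao, and A.~Sidford.
Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations.
In \emph{FOCS}, 2018. arXiv:1811.10722.

\bibitem{CKP17}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs.
In \emph{STOC}, 2017. arXiv:1611.00755.

\bibitem{CKP16}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Sidford, and A.~Vladu.
Faster algorithms for computing the stationary distribution, simulating random walks, and more.
In \emph{FOCS}, 2016. arXiv:1608.03270.

\bibitem{DS08}
S.~I. Daitch and D.~A. Spielman.
Faster approximate lossy generalized flow via interior point algorithms.
In \emph{STOC}, 2008. arXiv:0803.0988.

\bibitem{DS91}
P.~Diaconis and D.~Stroock.
Geometric bounds for eigenvalues of Markov chains.
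\emph{Ann. Appl. Probab.}, 1:36--61, 1991.

\bibitem{Elsner}
L.~Elsner.
Inverse iteration for calculating the spectral radius of a non-negative irreducible matrix.
\emph{Linear Algebra Appl.}, 15:235--242, 1976.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem{JLL}
Z.~Jia, W.-W. Lin, and C.-S. Liu.
A positivity preserving inexact Noda iteration for computing the smallest eigenpair of a large irreducible M-matrix.
\emph{Numer. Math.}, 130:645--679, 2015. arXiv:1309.3926.

\bibitem{Kingman}
J.~F.~C. Kingman.
A convexity property of positive matrices.
\emph{Quart. J. Math.}, 12:283--284, 1961.

\bibitem{KMP22}
R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg.
Derandomizing directed random walks in almost-linear time.
In \emph{FOCS}, 2022. arXiv:2208.10959.

\bibitem{LST26}
C.-H. Liu, A.~Sidford, and T.-W. Tu.
Near-optimal parallel $M$-matrix scaling.
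arXiv:2610.22302, 2026.

\bibitem{Noda}
T.~Noda.
Note on the computation of the maximal eigenvalue of a non-negative irreducible matrix.
\emph{Numer. Math.}, 17:382--386, 1971.

\bibitem{Pee19}
J.~Peebles.
\emph{Fast Spectral Primitives for Directed Graphs}. PhD thesis, MIT, 2019.

\end{thebibliography}

\appendix

\section{The Form of the RCDD Solver}\label{app:solver}

Like \cite{AJSS}, we quote the RCDD solver with a bound on the residual. For completeness we derive this form from the published statement, using the bordering construction of \cite{CKP16}.

An \emph{Eulerian Laplacian} $\lap$ is a square matrix with non-positive off-diagonal entries and zero row and column sums. Write $\norm{\vw}_\lap^2=\vw^\top\lap\vw$, and let $\lap^+$ be the pseudoinverse. By \cite[Corollary 1.2]{CKK18}, if $\lap$ has dimension $O(n)$ and $O(m)$ nonzero entries, $\vc\perp\vones$, and $\xi\in(0,\frac12)$, then in time $O(m\log^{O(1)}n\,\log(1/\xi))$ one can compute, with high probability, a vector $\vw$ with $\norm{\vw-\lap^+\vc\,}_\lap\le\xi\norm{\lap^+\vc\,}_\lap$.

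\begin{proof}[Proof of Theorem~\ref{thm:rcdd}]
Let $\mc=[\,\mI\ \ {-\vones}\,]\in\R^{n\times(n+1)}$. Then $\lap=\mc^\top\ms\mc$ is an Eulerian Laplacian, $\vc=\mc^\top\vb$ is orthogonal to $\vones$, and $\mc\lap^+\vc=\ms^{-1}\vb$. For $\vw$ as above, let $\vz=\mc\vw$ and $\ve=\vz-\ms^{-1}\vb$. The guarantee reads $\ve^{\,\top}\ms\ve\le\xi^2\,\vb^{\,\top}\ms^{-1}\vb$.

Write $\ms=d(\mI-\mb)$ with $d=\max_i\ms_{ii}\le\norm{\ms}_2$. The matrix $\mb$ is non-negative with row and column sums at most $1$, so $\norm{\mb}_2\le1$. Therefore
\[
\norm{\vb-\ms\vz}_2^2=d^2\norm{\ve-\mb\ve\,}_2^2\le2d^2\big(\norm{\ve\,}_2^2-\ve^{\,\top}\mb\ve\,\big)=2d\,\ve^{\,\top}\ms\ve\le2\xi^2\kappa(\ms)\norm{\vb}_2^2 .
\]
Try $\xi=2^{-2},2^{-3},\dots$ with fresh randomness until the residual is at most $\eta\norm{\vb}_2$. Once $\xi\le\eta/\sqrt{2\kappa(\ms)}$, each attempt succeeds with probability at least $\frac12$. So with probability at least $1-q$ there are $O(\log(2\kappa(\ms)/(\eta q)))$ attempts, which gives the stated time.
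\end{proof}

\end{document}
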